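# Provable Acceleration of Variational Quantum Algorithms by Weight Re-Mapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weight re-mapping passes the trainable weights of a variational quantum circuit (VQC) through a function before they are used as rotation angles. Kölle et al. observed experimentally that several coordinate-wise functions speed up training. We construct a re-mapping whose speed-up is provable and grows polynomially with the size of the circuit. For a circuit with $m$ parameters and a target gradient norm $\varepsilon$, let $N=m/\varepsilon^2$. Our re-mapping reaches the target in $O(N^{13/18}\log^{4/3}N)$ gradient steps, on every dataset and every circuit with independently parameterized Pauli rotations. For $m^{-1/2}\le\varepsilon\le c$, each of the seven functions of Kölle et al. needs $\Omega(N)$ steps in the worst case, at any learning rate up to one. The best bound we know from earlier accelerated methods in this range is $\tilde O(N^{5/6})$. Our dependence on the accuracy, $\varepsilon^{-13/9}$, lies below the $\varepsilon^{-5/3}$ barrier for general smooth functions. This is possible because the Hessian of a circuit loss varies slowly in trace norm. All results are theoretical.

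## 1 INTRODUCTION

Variational quantum circuits are the standard trainable models of quantum machine learning. Like neural networks, they are usually fitted by gradient descent. Each gradient has to be obtained from a quantum device or a costly simulation, so the number of training steps is a central resource.

The parameters of a VQC are angles. Kölle et al. [1,2] therefore proposed to map each real weight into $[-\pi,\pi]$ before it enters a gate. They compared seven functions, including the identity, on eight datasets at one shared learning rate. Their main finding is that re-mapping accelerates convergence. This leaves open whether re-mapping can achieve more than a change of learning rate, and whether any re-mapping has a guarantee across circuits and datasets.

We answer both questions. Write $N=m/\varepsilon^2$, and let $\tilde O$ hide logarithmic factors.

1. A re-mapping that tracks the curvature of the loss, combined with momentum, reaches gradient norm $\varepsilon$ with $\tilde O(N^{13/18})$ gradient evaluations (Theorem 1). It tolerates polynomially small gradient errors.
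2. The whole procedure can be absorbed into one smooth re-mapping with additional weights, chosen before the circuit and the data are seen. The unchanged update rule of [1], at a constant learning rate, then attains the same bound (Theorem 2).
3. Coordinate-wise re-mappings such as those of [1] need $\Omega(\min\{N,m\sqrt N\})$ steps in the worst case (Theorem 3).

For $m^{-1/2}\le\varepsilon\le c$, the worst-case gain over all seven functions is thus $N^{5/18}$, up to logarithms.

We first review earlier work and describe the re-mappings and circuits. We then fix the losses, metric and hyperparameters, prove the results, and compare them with classical optimization methods. We close with limitations and open questions.

## 2 RELATED WORK

Weight re-mapping was introduced in [2] and evaluated more widely in [1]. Neither paper proves a convergence rate. In classical learning, reparameterization is known to act as a preconditioner [3,4]. Abbe et al. [5] showed that gradient descent on a specially built model can simulate other algorithms, and Theorem 2 uses this idea. For VQCs, convergence analyses cover stochastic gradient descent [6], coordinate descent [7] and variance reduction [8]. The quantum natural gradient [9] preconditions with the metric of the state space.

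For general functions with Lipschitz third derivatives, Carmon et al. [10] need $\tilde O(\varepsilon^{-5/3})$ gradients. Zhou [11] proved that no deterministic first-order method has a better dimension-free exponent, at any finite order of smoothness. Step size rules alone attain $\tilde O(\varepsilon^{-7/4})$ [12,13]. Smaller exponents are available at the price of a power of the dimension [15,16] or of Hessian queries [17]. Closest to our assumptions, Liu et al. [14] obtain $\tilde O(\varepsilon^{-5/3})$ when the Hessian is Lipschitz and has bounded trace norm. We bound the *variation* of the Hessian in trace norm, which lets us reuse curvature information throughout training.

Our procedure combines known devices:

- the symmetric secant update of Powell [18];
- the accelerated proximal extragradient step of Monteiro and Svaiter [19], which has been paired with learned curvature in [20,21];
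- the scheme of [10], which accelerates on a regularized loss and turns a failure of convexity into progress along a line.

The logarithm in Lemma 1 is that of triangular truncation [22]. To our knowledge, the trace norm estimates for circuits, the amortized bound in Lemma 2 and the exponent $13/9$ are new.

## 3 WEIGHT RE-MAPPING

Let $w\in\mathbb R^m$, $m\ge2$, be the model parameters, $\mathcal L(w)$ the loss, and $H(w)$ its Hessian. A re-mapping $\varphi$ produces the parameters $w=\varphi(\theta)$ from trainable weights $\theta$. The update rule of [1], taken here with the full training set, is

$$\theta_{t+1}=\theta_t-\alpha\,\nabla_\theta\,\mathcal L(\varphi(\theta_t)),\qquad\theta_0=0.\tag{1}$$

We write $\|\cdot\|$ for the Euclidean and operator norms. The trace norm $\|\cdot\|_*$ is the sum of the singular values.

### 3.1 Re-Mapping Functions

**Coordinate-wise re-mappings.** In [1], one scalar function is applied to each weight. The choices are the identity, clamping to $[-\pi,\pi]$, $\pi\tanh\theta$, $2\arctan2\theta$, a scaled sigmoid, an ELU, and $\pi\sin(\theta/2)$.

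**Tracking re-mapping.** We use affine maps $\varphi(\theta)=q+\alpha^{-1/2}A\theta$, with angles read modulo $2\pi$. For symmetric $A$, one gradient step from $\theta=0$ on an objective $F$ moves the parameters from $q$ to $q-A^2\nabla F(q)$. We take

$$F(w)=\mathcal L(w)+\lambda\|w-x_0\|^2$$

for an anchor $x_0$, and build $A$ from a stored symmetric estimate $B$ of the Hessian.

A gradient query at $w$ returns any vector $G(w)$ with $\|G(w)-\nabla\mathcal L(w)\|\le\eta$. The constants $\lambda,\delta,D,\eta$ are set in Section 4.3. For a unit vector $u$, put

$$\Psi(d,u)=du^\top+ud^\top-\langle u,d\rangle uu^\top .$$

**Procedure Step$(q)$.**

1. Query $G(q)$ and set $\hat g=G(q)+2\lambda(q-x_0)$.
2. Let $\mathcal V$ be the sum of the eigenspaces of $B$ that are not orthogonal to $\hat g$. Take the smallest $\mu\ge\delta$ such that $B+(2\lambda+\mu)I$ is positive definite on $\mathcal V$ and the solution $s\in\mathcal V$ of $(B+(2\lambda+\mu)I)s=-\hat g$ has $\|s\|\le D$.
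3. Query $G(y)$ at $y=q+s$, and set $e=G(y)-G(q)-Bs$. If $\|e\|\le\frac\delta2\|s\|+6\eta$, return $y$ and $g=G(y)+2\lambda(y-x_0)$.
4. Otherwise *repair* $B$ as follows, and go back to 2.
   - Set $u=s/\|s\|$ and $d=e/\|s\|$, and add $\Psi(d,u)$ to $B$.
   - Choose a unit vector $v\perp u$ with $d\in\operatorname{span}(u,v)$, and query $G(q+Dv)$.
   - With the updated $B$, set $d'=(G(q+Dv)-G(q))/D-Bv$, and add $\Psi(d',v)$ to $B$.

Line 2 is a gradient step under the re-mapping with $A=(B+(2\lambda+\mu)I)^{-1/2}$ on $\mathcal V$ and $A=0$ on $\mathcal V^\perp$.

The procedure is well defined. If $\hat g\ne0$, then $\|s\|$ decreases continuously from infinity to zero as $\mu$ runs through the positive definite range. If $\hat g=0$, then $\mu=\delta$, $s=0$, and line 3 returns. Since $g+\mu s=e$, every returned step satisfies

$$\|g+\mu s\|\le\tfrac\delta2\|s\|+6\eta,\qquad\|g-\nabla F(y)\|\le\eta,\qquad\mu=\delta\ \text{ or }\ \|s\|=D.\tag{2}$$

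### 3.2 Variational Circuit Architecture

We allow every circuit of the form

$$U(w)=V_{m'}\,e^{-iw_{m'}P_{m'}/2}\cdots V_1\,e^{-iw_1P_1/2}\,V_0,\qquad m'\le m.$$

Each $P_j$ is Hermitian with $P_j^2=I$. The $V_j$ are arbitrary unitaries that may depend on the data point. The outputs are

$$o_c(w)=\langle0|U(w)^\dagger O_cU(w)|0\rangle+b_c,$$

where $O_c$ is an observable with $\|O_c\|\le1$. Each bias $b_c$ is either zero or one of the remaining $m-m'$ parameters.

This includes the classifiers of [1] with angle embedding, amplitude embedding or data re-uploading, at any width and depth. Nonzero initial angles can be absorbed into the $V_j$.

## 4 THEORETICAL SETUP

### 4.1 Datasets and Losses

A *VQC loss* is an average of terms $\ell(o(w))$ over an arbitrary finite dataset, where $\ell\in C^4$ may depend on the label. We require, for a constant $c_0$,

$$\mathcal L(0)-\inf\mathcal L\le c_0,\qquad\sum_{c_1,\dots,c_k}|\partial_{c_1}\cdots\partial_{c_k}\ell|\le c_0\quad(1\le k\le4).$$

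Implied constants may depend on $c_0$. Energy minimization without a bias has $c_0=2$.

Softmax cross-entropy with $n_{\rm cl}$ classes has $c_0=\max\{48,\,2+\ln n_{\rm cl}\}$. Indeed, $0\le\ell\le2+\ln n_{\rm cl}$ when the outputs lie in $[-1,1]$. The softmax probabilities satisfy $\partial_{c'}p_c=p_c(\mathbf 1_{c=c'}-p_{c'})$. Differentiating a monomial of degree $j$ in them, and summing over $c'$, therefore multiplies the total magnitude by at most $2j$. The four sums are thus at most $2,2,8,48$.

### 4.2 Metrics and Baselines

We count gradient evaluations until the parameters satisfy $\|\nabla\mathcal L(w)\|\le\varepsilon$. The gradient is taken with respect to $w$, so a re-mapping gains nothing merely by saturating. Our baselines are the seven functions of [1] with an adjustable learning rate, and the methods of Section 5.5.

### 4.3 Hyperparameters and Training

Assume that $\mathcal L\in C^4$, that $\mathcal L(0)-\inf\mathcal L\le\Delta$, and that for all $w,w'$ and all unit vectors $n$,

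$$\|H(w)\|_*\le\Lambda,\qquad\|H(w)-H(w')\|_*\le\rho\|w-w'\|,\qquad\Big|\frac{d^4}{dt^4}\mathcal L(w+tn)\Big|\le M.\tag{3}$$

Lemma 1 supplies these constants for VQC losses. Set

$$r=\Big(\frac{\varepsilon}{16M}\Big)^{1/3},\qquad\kappa=\frac{Mr^4}{12}=\frac{\varepsilon r}{192},\qquad D=\min\Big\{\frac r{14},\Big(\frac{40\kappa}\rho\Big)^{1/3}\Big\},$$

$$\lambda=\frac{576\kappa}{r^2},\qquad\delta=\frac{576\kappa}{D^2},\qquad\tau=\sqrt{\frac\lambda{\lambda+\delta}},\qquad K=\Big\lceil\frac1\tau\ln\frac{12}{\tau^2}\Big\rceil,\qquad\eta=\frac{\kappa\tau^3}{5r}=\frac{\varepsilon\tau^3}{960}.$$

Direct substitution gives

$$\rho D\le\frac\delta{14},\quad\frac{4\eta}D\le\frac\delta{14},\quad\frac1K\le\tau\le\frac Dr\le\frac1{14},\quad\frac{\tau^2}\lambda=\frac{1-\tau^2}\delta,\quad\eta r+\frac{36\eta^2}\delta\le\frac{\kappa\tau^3}4.\tag{4}$$

**Procedure Test$(x,y)$.** If $x=y$, do nothing. Otherwise let $n=(y-x)/\|y-x\|$. With three queries, form the polynomial $p$ of degree at most three that satisfies

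$$p(0)=0,\qquad p'(t)=\langle G(x+tn),n\rangle\quad\text{for }t\in\{-r,0,r\}.$$

Let $t^*$ minimize $p$ on $[-r,r]$. If $p(t^*)\le-2\kappa$, the test *fires* and returns $x+t^*n$.

**Training.** Start with $B=0$ and $x_0=0$. A *round* with anchor $x_0$ runs as follows.

1. Set $z_0=x_0$. For $k=0,\dots,K-1$, compute
$$q_k=\frac{x_k+\tau z_k}{1+\tau},\qquad(x_{k+1},g_{k+1})=\mathrm{Step}(q_k),\qquad z_{k+1}=(1-\tau)z_k+\tau x_{k+1}-\frac\tau\lambda g_{k+1},$$
and then run Test$(x_0,x_{k+1})$ and Test$(x_k,x_{k+1})$.
2. Run Test$(x_K,x_k)$ for $k=1,\dots,K$.
3. Output $x_K$ and stop.

As soon as a test fires, the round is abandoned and a new one starts with the returned point as its anchor. The matrix $B$ is kept.

## 5 RESULTS

We first bound the curvature of circuit losses and prove the convergence rate. We then turn the procedure into a fixed re-mapping and compare it with the baselines.

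### 5.1 Curvature of circuit losses

**Lemma 1.** *Let $\Gamma=m(1+\lceil\log_2m\rceil)$. Every VQC loss satisfies (3) with*

$$\Lambda=2c_0\Gamma,\qquad\rho=5c_0\Gamma\sqrt m,\qquad M=15c_0m^2 .$$

Up to the logarithm, $\Lambda$ and $\rho$ are the values that entrywise bounds give for the *operator* norm.

*Proof.* Consider one expectation value $f(w)=\langle0|U^\dagger OU|0\rangle$ and fix $w$. Let $W_j$ be the part of the circuit applied before rotation $j$. Put $Q_j=W_j^\dagger P_jW_j$ and $\tilde O=U(w)^\dagger OU(w)$. Then

$$U(w+t)=U(w)\,e^{-it_{m'}Q_{m'}/2}\cdots e^{-it_1Q_1/2}.$$

The operator $\tilde O_k=\frac i2[Q_k,\tilde O]$ is Hermitian and has norm at most one. For $j\le k$,

$$\partial_j\partial_kf=\tfrac i2\langle0|[Q_j,\tilde O_k]|0\rangle=\operatorname{Re}\langle\mathbf a_j,\mathbf b_k\rangle,\qquad\mathbf a_j=Q_j|0\rangle,\quad\mathbf b_k=i\tilde O_k|0\rangle .$$

Suppose every index in a set $\mathcal I$ precedes every index in a set $\mathcal J$. Then the $\mathcal I\times\mathcal J$ block of $\nabla^2f$ is a product of two real matrices with Frobenius norms at most $\sqrt{|\mathcal I|}$ and $\sqrt{|\mathcal J|}$. Its trace norm is at most $\sqrt{|\mathcal I||\mathcal J|}\le(|\mathcal I|+|\mathcal J|)/2$.

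Label the indices in order by binary strings of length $\lceil\log_2m\rceil$. Group the pairs $j<k$ by the first position at which their labels differ. For one position, these pairs form blocks $\mathcal I\times\mathcal J$, one for each common prefix, and all their index sets are disjoint. These blocks and their transposes contribute at most $m$ to the trace norm. The diagonal also contributes at most $m$. Hence $\|\nabla^2f\|_*\le\Gamma$ everywhere.

For an angle $w_l$, the parameter-shift rule [23] states that

$$\partial_lf(w)=\tfrac12\big[f(w+\tfrac\pi2\mathbf e_l)-f(w-\tfrac\pi2\mathbf e_l)\big].$$

So $\|\partial_l\nabla^2f\|_*\le\Gamma$, and every partial derivative of $f$ is at most one in absolute value. Biases enter linearly, so the same derivative bounds hold for each $o_c$.

By the chain rule,

$$\nabla^2(\ell\circ o)=\sum_c\partial_c\ell\;\nabla^2o_c+\sum_{c,c'}\partial_c\partial_{c'}\ell\;\nabla o_c\nabla o_{c'}^\top .$$

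The vectors $\nabla o_c$ and $\partial_l\nabla o_c$ have norm at most $\sqrt m$. This matrix therefore has trace norm at most $c_0(\Gamma+m)\le2c_0\Gamma$. Its derivative in $w_l$ has trace norm at most $c_0(2\Gamma+3m)\le5c_0\Gamma$. Averaging over the data and using $\|w-w'\|_1\le\sqrt m\|w-w'\|$ gives $\Lambda$ and $\rho$.

A fourth partial derivative of $\ell\circ o$ is a sum over the 15 partitions of a four-element set, and each term is at most $c_0$ in absolute value. Since $\|n\|_1^4\le m^2$, this gives $M$. ∎

### 5.2 Convergence results

**Theorem 1.** *Under the assumptions of Section 4.3, training outputs a point with $\|\nabla\mathcal L\|\le\varepsilon$ after at most*

$$13K\Big(1+\frac{2\Delta}\kappa\Big)+\frac{8\Lambda}\delta\tag{5}$$

*gradient queries, for arbitrary query errors of norm at most $\eta$. For a VQC loss and $\varepsilon\le1$, this number is*

$$O\big(N^{13/18}\log^{4/3}N\big)=\tilde O\big(m^{13/18}\varepsilon^{-13/9}\big),$$

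*and the tolerated error is $\eta=\Theta(\varepsilon N^{-1/6}/\log m)$.*

The proof uses three lemmas.

**Lemma 2.** *Each repair in Step$(q)$ lowers $\|H(q)-B\|_*$ by at least $\delta/4$.*

*Proof.* Let $\Pi_u=I-uu^\top$. The matrix $\Psi(d,u)=du^\top+u(\Pi_ud)^\top$ is linear in $d$ and has trace norm at most $2\|d\|$. For symmetric $E$ we have $E-\Psi(Eu,u)=\Pi_uE\Pi_u$.

Let $E,E',E''$ be the values of $H(q)-B$ before, between and after the two updates. Put $\xi=d-Eu$ and $\xi'=d'-E'v$. By (3) and Taylor's theorem,

$$\|\xi\|\le\frac{\rho D}2+\frac{2\eta}{\|s\|},\qquad\|\xi'\|\le\frac{\rho D}2+\frac{2\eta}D .$$

With the orthogonal projection $\Pi=\Pi_u\Pi_v$, we have

$$E''=\Pi E\Pi-\Pi_v\Psi(\xi,u)\Pi_v-\Psi(\xi',v).$$

Let $\bar\Pi=I-\Pi$. The block diagonal matrix $\Pi E\Pi+\bar\Pi E\bar\Pi$ is the average of $E$ and its conjugate by the reflection $\Pi-\bar\Pi$. Hence

$$\|\Pi E\Pi\|_*+\|\bar\Pi E\bar\Pi\|_*\le\|E\|_* .$$

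Since $\bar\Pi$ fixes $u$ and $d$, we also have $\|\bar\Pi E\bar\Pi\|_*\ge\|\bar\Pi Eu\|\ge\|d\|-\|\xi\|$. A repair occurs only when $\|d\|>\delta/2+6\eta/\|s\|$. With (4) we obtain

$$\|E\|_*-\|E''\|_*\ge\|d\|-3\|\xi\|-2\|\xi'\|\ge\frac\delta2-\frac{5\rho D}2-\frac{4\eta}D\ge\frac\delta4.\qquad∎$$

In particular, every call of Step terminates.

**Lemma 3.** *If Test$(x,y)$ fires, the returned point has loss at most $\mathcal L(x)-\kappa$. If it does not fire and $\|y-x\|\le r/6$, then*

$$\mathcal L(y)\ge\mathcal L(x)-3\kappa,\qquad F(x)\ge F(y)+\langle\nabla F(y),x-y\rangle+\tfrac\lambda2\|x-y\|^2.\tag{6}$$

*Proof.* The case $x=y$ is trivial. Otherwise let $\psi(t)=\mathcal L(x+tn)-\mathcal L(x)$. The error formula for quadratic interpolation gives

$$|\psi'(t)-p'(t)|\le\tfrac M6|t|(r^2-t^2)+\tfrac54\eta\qquad(|t|\le r),$$

where $5/4$ bounds the sum of the absolute values of the three Lagrange polynomials. Integrating, we get $|\psi-p|\le Mr^4/24+5\eta r/4\le\kappa$ on $[-r,r]$. This proves the first claim. It also shows that $\psi\ge-3\kappa$ on $[-r,r]$ when the test does not fire.

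In that case, let $a_1t+a_2t^2/2+a_3t^3/6$ be the Taylor polynomial of $\psi$. It is within $\kappa/2$ of $\psi$, so it is at least $-4\kappa$ on $[-r,r]$. Evaluating it at $\pm t$ shows that its odd part $\omega$ satisfies $|\omega(t)|\le a_2t^2/2+4\kappa$. Hence

$$|a_3|r^3/8=|\omega(r)-2\omega(r/2)|\le\tfrac34a_2r^2+12\kappa .$$

For $|t|\le r/6$ it follows that

$$\psi''(t)\ge a_2-\frac{|a_3|r}6-\frac{Mr^2}{72}\ge-\frac{17\kappa}{r^2}\ge-\lambda .$$

Thus $F$ is $\lambda$-strongly convex on the segment from $x$ to $y$, which completes (6). ∎

Within a round, call the index $k$ *passed* if $k=0$, or if $x_k$ was computed and neither of the two tests directly after it fired.

**Lemma 4.** *Every passed index satisfies*

$$F(x_k)\le\mathcal L(x_0)+\frac\kappa2,\qquad\|x_k-x_0\|\le\frac r{12},\qquad\|z_k-x_k\|\le\frac r6.\tag{7}$$

*If no test of the round fires, then $\|\nabla\mathcal L(x_K)\|\le\varepsilon$.*

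*Proof.* Define

$$\Phi_k(\bar x)=F(x_k)-F(\bar x)+\tfrac\lambda2\|z_k-\bar x\|^2 .$$

We show by induction that passed indices satisfy

$$\Phi_k(x_0)\le\kappa\tau^2/4,\qquad\mathcal L(x_k)\ge\mathcal L(x_0)-3\kappa.\tag{8}$$

These inequalities give the first part of (7). They also give

$$\|x_k-x_0\|^2+\tfrac12\|z_k-x_0\|^2\le4\kappa/\lambda=(r/12)^2 .$$

The other two parts of (7) follow, the last because Cauchy–Schwarz yields $\|z_k-x_k\|\le\sqrt3\,r/12$.

For $k=0$, (8) is clear. Assume it for $k$, and let $k+1$ be passed. Write $y=x_{k+1}$, $g=g_{k+1}$ and $s=y-q_k$. By (4) and (7),

$$\|q_k-x_k\|\le\frac{\tau r}6\le\frac D6,\qquad\|y-x_k\|\le\frac{7D}6\le\frac r{12},\qquad\|y-x_0\|\le\frac r6.\tag{9}$$

So (6) holds for the pairs $(x_0,y)$ and $(x_k,y)$. In particular $\mathcal L(y)\ge\mathcal L(x_0)-3\kappa$.

*The step has $\mu=\delta$.* Otherwise $\|s\|=D$, and (2), (6) and (9) give

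$$F(x_k)-F(y)\ge\langle\nabla F(y),x_k-y\rangle\ge\tfrac56\mu D^2-\big(\tfrac\delta2D+7\eta\big)\tfrac76D\ge\tfrac14\delta D^2-9\eta D\ge143\kappa .$$

This is impossible, since $F(x_k)-F(y)\le\mathcal L(x_0)+\kappa/2-\mathcal L(y)\le7\kappa/2$.

*The potential contracts.* Let $\bar x$ be any point within $r/6$ of $y$ such that (6) holds for $(\bar x,y)$. Then

$$F(y)-F(x_k)\le\langle g,y-x_k\rangle+\eta r,$$

$$F(y)-F(\bar x)\le\langle g,y-\bar x\rangle-\tfrac\lambda2\|y-\bar x\|^2+\eta r .$$

Expanding $z_{k+1}$ and using convexity of the squared norm,

$$\tfrac\lambda2\|z_{k+1}-\bar x\|^2\le\tfrac{(1-\tau)\lambda}2\|z_k-\bar x\|^2+\tfrac{\tau\lambda}2\|y-\bar x\|^2-\tau\big\langle g,(1-\tau)(z_k-y)+y-\bar x\big\rangle+\tfrac{\tau^2}{2\lambda}\|g\|^2 .$$

Add these three inequalities with weights $1-\tau$, $\tau$ and $1$. Using $y-x_k-\tau(z_k-y)=(1+\tau)s$ and (4), we get

$$\Phi_{k+1}(\bar x)-(1-\tau)\Phi_k(\bar x)\le(1-\tau^2)\,\frac{\|g+\delta s\|^2-\delta^2\|s\|^2}{2\delta}+\eta r .$$

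By (2), $\|g+\delta s\|^2\le\delta^2\|s\|^2/2+72\eta^2$. With (4) this gives

$$\Phi_{k+1}(\bar x)\le(1-\tau)\Phi_k(\bar x)-\frac\delta8\|s\|^2+\frac{\kappa\tau^3}4.\tag{10}$$

The choice $\bar x=x_0$ completes the induction.

*The output is stationary.* Suppose no test fires. By (7), all $x_k$ lie within $r/6$ of $x_K$. The final tests therefore make (10) valid with $\bar x=x_K$ at every step. We have $\Phi_K(x_K)\ge0$ and $\Phi_0(x_K)\le\mathcal L(x_0)-\mathcal L(x_K)\le3\kappa$. Iterating (10), the last step $s$ satisfies

$$\frac\delta8\|s\|^2\le3\kappa(1-\tau)^K+\frac{\kappa\tau^2}4\le\frac{\kappa\tau^2}2 .$$

As $\tau^2\delta\le\lambda$, we get $\delta\|s\|\le2\sqrt{\kappa\lambda}=\varepsilon/4$. Finally, by (2) and (7),

$$\|\nabla\mathcal L(x_K)\|\le\tfrac32\delta\|s\|+7\eta+2\lambda\frac r{12}\le\frac{3\varepsilon}8+7\eta+\frac\varepsilon2\le\varepsilon.\qquad∎$$

*Proof of Theorem 1.* The first argument of every test has a passed index. By Lemmas 3 and 4, each restart lowers the loss at the anchor by at least $\kappa/2$. So there are $R\le1+2\Delta/\kappa$ rounds, and the last one outputs a point with the required gradient norm.

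Within a round, consecutive base points $q_k$ are at most $7D/6$ apart. The last base point of a round is within $r/12+D/6$ of the anchor. The next anchor, which is the next base point, is within $r/12+r$ of the old anchor. The jump between rounds is thus at most $2r\le2KD$. In total, the base points travel at most $\frac72KDR$.

The quantity $\|H(q)-B\|_*$ is nonnegative and starts at no more than $\Lambda$. It grows by at most $\rho$ per unit of distance travelled by $q$. By Lemma 2 and (4), the total number of repairs is at most

$$\frac4\delta\Big(\Lambda+\frac72\rho KDR\Big)\le\frac{4\Lambda}\delta+KR .$$

Each repair adds two queries. Apart from repairs, a round uses at most $2K$ queries in Step and $9K$ in Test. This proves (5).

For a VQC loss with $\varepsilon\le1$ we have $N\ge m$, and Lemma 1 gives

$$r=\Theta(m^{-1/2}N^{-1/6}),\qquad\kappa=\Theta(N^{-2/3}),\qquad D=\Theta(m^{-1/2}N^{-2/9}\log^{-1/3}m).$$

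Hence $1/\tau=\Theta(N^{1/18}\log^{1/3}m)$, $K=O(N^{1/18}\log^{4/3}N)$ and $\Lambda/\delta=O(N^{2/9}\log^{1/3}m)$. Since $\frac23+\frac1{18}=\frac{13}{18}$, both remaining claims follow. ∎

### 5.3 A fixed re-mapping with the same rate

The tracking re-mapping changes during training, whereas the functions of [1] are fixed. Additional weights that act as memory remove this difference.

**Theorem 2.** *Let $\varepsilon\le1$, $\alpha>0$ and $0<\beta<1$. There are an integer $T=O(N^{13/18}\log^{4/3}N)$ and a random $C^\infty$ map $\varphi:\mathbb R^{mT}\to\mathbb R^m$ whose angle components lie in $[-\pi,\pi]$. Its distribution depends only on $m,m',c_0,\varepsilon,\alpha,\beta$. For every VQC loss, with probability at least $1-\beta$, rule (1) reaches $\|\nabla\mathcal L(\varphi(\theta_t))\|\le\varepsilon$ for some $t<T$.*

*Proof.* Take the procedure of Theorem 1 for accuracy $\varepsilon/2$, with fixed tie-breaking rules, query bound $T$ and tolerance $\eta$. Let $\mathcal A_t(G_0,\dots,G_{t-1})$ be its next query point after the answers $G_0,\dots,G_{t-1}$, or $0$ if it has stopped. Choose $h\in(0,1)$ with

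$$h\sqrt m\,(\Lambda+1/\alpha)\le\eta .$$

Obtain $\bar{\mathcal A}_t$ from $\mathcal A_t$ by reducing each angle modulo $2\pi$ into $[-\pi,\pi]$ and clipping it to $[-\pi+h,\pi-h]$. This changes the gradient by at most $\Lambda h\sqrt m$.

*Construction.* Split $\theta=(\theta^0,\dots,\theta^{T-1})$ into blocks of length $m$. Tile $\mathbb R^{mT}$ by half-open cubes of side $h$, with a uniformly random shift of the grid. Let $\gamma=\beta/(4mT)$.

For each cube $Z=Z^0\times\dots\times Z^{T-1}$, take a smooth function $\chi_Z$ with values in $[0,1]$ and compact support in the interior of $Z$. Let it equal one at all points of $Z$ at distance at least $\gamma h$ from the boundary.

Let $t$ be the first index with $0\in Z^t$, and put $G_j=-\operatorname{centre}(Z^j)/\alpha$ for $j<t$. On $Z$ define

$$\varphi(\theta)=\chi_Z(\theta)\,\big(\bar{\mathcal A}_t(G_0,\dots,G_{t-1})+\theta^t\big).$$

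If there is no such $t$, set $\varphi=0$ on $Z$. This map is smooth. It has the stated range because the entries of $\theta^t$ are at most $h$ in absolute value on $Z$.

*A reference run.* Define recursively

$$w_t=\bar{\mathcal A}_t(G_0,\dots,G_{t-1}),\qquad\vartheta_t=-\alpha\nabla\mathcal L(w_t),$$

and let $-\alpha G_t$ be the centre of the cube of block $t$ that contains $\vartheta_t$. Then $G_t$ is within $\eta$ of the gradient at $\mathcal A_t$, so these are admissible answers. The output in Theorem 1 is one of the query points. Hence there is a first $t^*<T$ with $\|\nabla\mathcal L(w_{t^*})\|\le\varepsilon$. For $t<t^*$ we have $\|\vartheta_t\|>\alpha\varepsilon>h\sqrt m$, so $\vartheta_t$ and $0$ lie in different cubes.

*Rule (1) follows this run.* The vector $\vartheta_t$ depends only on the shifts of blocks before $t$. So each of its coordinates is within $\gamma h$ of the grid with probability $2\gamma$. The same holds for each coordinate of the origin. With probability at least $1-4\gamma mT=1-\beta$, none of these $2mT$ events occurs.

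In that case, suppose $t\le t^*$ and $\theta_t=(\vartheta_0,\dots,\vartheta_{t-1},0,\dots,0)$, which is true for $t=0$. Near $\theta_t$ we have $\varphi(\theta)=w_t+\theta^t$. Thus $\varphi(\theta_t)=w_t$, and rule (1) writes $\vartheta_t$ into block $t$ and changes nothing else. By induction, $\varphi(\theta_{t^*})=w_{t^*}$. ∎

Theorem 2 shows that the choice of $\varphi$ alone can produce the full speed-up. An implementation would run Section 4.3 directly, which stores only $O(m^2+Km)$ numbers.

### 5.4 Performance of coordinate-wise re-mapping functions

For a smooth scalar function, rule (1) changes an angle by $-\alpha\varphi'(\theta_j)^2\partial_j\mathcal L+O(\alpha^2)$. Near zero, re-mapping therefore multiplies the learning rate by $\varphi'(0)^2$. This factor is $1$ for clamping, $\pi^2/4$ for both sigmoid and sine, $\pi^2$ for tanh and $16$ for arctan. This is consistent with the nearly identical results for sigmoid and sine in [1], and with the remark there that steeper functions do better. The next theorem limits what such functions can gain in the worst case.

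**Theorem 3.** *Let $\varphi:\mathbb R\to\mathbb R$ satisfy $\varphi(0)=0$ and $0<a\le\varphi'\le b$ on $[0,1]$. There is $c=c(a,b)>0$ with the following property. For all $m\ge2$, $0<\alpha\le1$ and $0<\varepsilon\le c$, there is a two-class cross-entropy VQC loss with $m$ angles on which rule (1), with $\varphi$ applied coordinate-wise, needs at least*

$$c\min\{N,\ m\sqrt N\}$$

*steps to reach $\|\nabla\mathcal L\|\le\varepsilon$.*

All seven functions of [1] qualify. For the ELU, the derivative at zero is taken from its branch $\theta\ge0$.

*Proof.* Use one data point and outputs $(0,f)$ without biases, so that $\mathcal L=\ln(1+e^f)$. Then $\nabla\mathcal L=\sigma(f)\nabla f$, where the logistic function $\sigma$ takes values in $[\frac14,1]$ for $|f|\le1$. Each example has $k\le m$ active $R_Y$ gates, and the other gates act on an unmeasured qubit. By symmetry, the active weights remain equal. Let $C=\max\{1,\ \pi/(2a),\ 4\pi/a^2\}$.

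*Case $\alpha\ge C/m$.* Put $k=\lceil C/\alpha\rceil$. Then $C\le k\le m$ and $C\le k\alpha\le2C$. There is $\theta^\circ\in(0,1]$ with $\varphi(\theta^\circ)=\pi/(2k)$, and it satisfies $\pi/(2kb)\le\theta^\circ\le\pi/(2ka)$.

Apply all active gates to one qubit and measure $A_1X+A_2Z$, where $|A_1|,|A_2|\le\frac12$. Then $f=A_1\sin S+A_2\cos S$ with $S=\sum_{j\le k}w_j$. Choose the coefficients so that

$$A_1=-\frac{\theta^\circ}{\alpha\varphi'(0)\sigma(A_2)},\qquad A_2=-\frac{\theta^\circ}{\alpha\varphi'(\theta^\circ)\sigma(A_1)} .$$

Both right-hand sides are at most $2\pi/(k\alpha a^2)\le\frac12$ in absolute value, so Brouwer's theorem provides a solution.

At $S=0$ we have $\partial_j\mathcal L=\sigma(A_2)A_1$. At $S=\pi/2$ we have $\partial_j\mathcal L=-\sigma(A_1)A_2$. The active weights therefore alternate between $0$ and $\theta^\circ$ forever. At both points,

$$\|\nabla\mathcal L\|\ge\frac{\sqrt k\,\theta^\circ}{\alpha b}\ge\frac\pi{2b^2\sqrt{2C}},$$

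which exceeds $\varepsilon$ if $c$ is small enough.

*Case $\alpha<C/m$.* We may assume $\varepsilon\le1/10$. Put $k=\min\{m,\lfloor(10\varepsilon)^{-2}\rfloor\}$ and $A_0=10\varepsilon\sqrt k\le1$. Apply the active gates to separate qubits and measure $-\frac{A_0}k\sum_{j\le k}X_j$. Then $f=-\frac{A_0}k\sum_{j\le k}\sin w_j$.

Let $\theta^*=\min\{1,1/b\}$. While the active weights lie in $[0,\theta^*]$, their angles lie in $[0,1]$, and

$$\frac{A_0}{8k}\le-\partial_j\mathcal L\le\frac{A_0}k .$$

During this time $\|\nabla\mathcal L\|\ge A_0/(8\sqrt k)>\varepsilon$, and each step raises the weights by at most $\alpha bA_0/k$. The number of steps needed to leave the interval is at least

$$\frac{\theta^*k}{\alpha bA_0}\ge\frac{\theta^*}{10bC}\cdot\frac{m\sqrt k}\varepsilon .$$

Since $\sqrt k\ge\min\{\sqrt m,1/(15\varepsilon)\}$, the claim follows. ∎

For $m^{-1/2}\le\varepsilon\le c$, this bound is $\Omega(N)$. The identity with $\alpha=\Theta(1/m)$ needs $O(N)$ steps by the standard descent lemma. In this range, none of the other six functions improves on it in the worst case by more than a constant factor. Theorem 2 improves on all seven by a factor $\Omega(N^{5/18}/\log^{4/3}N)$.

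### 5.5 Comparison to classical optimization methods

The partial derivatives of a VQC loss up to order four are $O(1)$. Its first three derivatives therefore have operator norm Lipschitz constants $L_1=O(m)$, $L_2=O(m^{3/2})$ and $L_3=O(m^2)$. The table inserts these values and $\Delta=O(1)$ into the published bounds, omitting logarithms.

| Method | Gradient evaluations | For VQC losses |
|---|---|---|
| Gradient descent | $L_1\varepsilon^{-2}$ | $N$ |
| Acceleration, Lipschitz Hessian [10] | $L_1^{1/2}L_2^{1/4}\varepsilon^{-7/4}$ | $N^{7/8}$ |
| Acceleration, Lipschitz third derivative [10] | $L_1^{1/2}L_3^{1/6}\varepsilon^{-5/3}$ | $N^{5/6}$ |
| Subspace search [14], with $\Lambda$ from Lemma 1 | $(\Lambda L_2)^{1/3}\varepsilon^{-5/3}$ | $N^{5/6}$ |
| Online quasi-Newton [15] | $m^{1/4}L_1^{1/4}L_2^{3/8}\varepsilon^{-13/8}$ | $m^{1/4}N^{13/16}$ |
| Lazy Hessians [16] | $m^{1/3}L_2^{1/2}\varepsilon^{-3/2}+m$ | $m^{1/3}N^{3/4}$ |
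| **Theorem 1**, leading term | $\rho^{1/3}L_3^{1/9}\varepsilon^{-13/9}$ | $\mathbf{N^{13/18}}$ |

The Newton method of [17] matches the third-order tensor rate, which here means $\tilde O(N^{2/3})$ Hessians at a cost of order $m$ gradients each. Up to logarithms, this is smaller than our bound only at the extreme accuracy $\varepsilon<m^{-17/2}$.

Theorem 1 does not contradict the lower bound of [11], whose function class controls derivatives only in operator norm.

## 6 CONCLUSION

We have strengthened the experimental finding that weight re-mapping accelerates VQC training to a guarantee with a polynomial gain. A suitable re-mapping reaches gradient norm $\varepsilon$ in $\tilde O((m/\varepsilon^2)^{13/18})$ steps. The gain comes from the slow variation of circuit Hessians in trace norm, which allows curvature to be tracked with an amortized constant number of extra gradients per step.

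The result has several limitations.

- It is a worst-case statement about stationarity. It says nothing about global optimality, barren plateaus or test accuracy.
- It counts full gradients of precision $\eta$. We claim no saving in measurement shots over stochastic or coordinate methods [6–8].
- The fixed re-mapping of Theorem 2 uses $mT$ weights instead of $m$.
- The constants are large and we have run no experiments, so we make no claim for circuits as small as those in [1].

We do not know whether the exponent $13/18$ is optimal. It also remains open whether the trace norm structure helps with small mini-batches, or with circuits that share one parameter among many gates.
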